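# The exact weak order of the Euler scheme for nondegenerate SDEs with Hölder coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a time-homogeneous nondegenerate SDE with $\beta$-Hölder coefficients, driven by Brownian motion ($\alpha=2$) or by an $\alpha$-stable process. The best known weak order of the Euler scheme is $\min(1,\beta/\alpha)$. We prove that the true order is $\min(1,2\beta/\alpha)$. More generally, if the noise coefficient, the drift and the test function have regularities $\beta,\theta,\gamma$, the order is
$$\min\Big\{1,\ \frac{\min(\beta,\alpha-1+\theta)+\min(\beta,\theta,\gamma)}{\alpha}\Big\}.$$
Explicit equations attain the upper bound for all small step sizes, including a logarithmic factor at the critical exponent.

## 1. Introduction

### 1.1 Setting

Fix $\alpha\in(0,2]$ and $T>0$. We study the equation of Mikulevičius and Zhang [12] in $\mathbb R^d$:
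$$dX_t=b(X_t)\,dt+\sigma(X_{t-})\,dU_t+G(X_{t-})\,dZ_t.\tag{1.1}$$
Here $U$ is a strictly $\alpha$-stable process such that $U_1$ has a density. We assume $U$ isotropic if $\alpha\le1$. For $1<\alpha<2$ it may be asymmetric or have independent coordinates. The process $Z$ is an independent pure-jump Lévy process with Lévy measure $\pi$. Its jumps of size at most $1$ are compensated if $\alpha>1$, and it has no other drift. The results are already new for $G=0$.

Take any deterministic partition of $[0,T]$ with steps at most $h\le 1$, and let $\underline s$ be the last grid point not exceeding $s$. The Euler scheme is
$$Y_0=X_0,\qquad Y_s=Y_{t_k}+b(Y_{t_k})(s-t_k)+\sigma(Y_{t_k})(U_s-U_{t_k})+G(Y_{t_k})(Z_s-Z_{t_k})$$
for $s$ in a grid interval $[t_k,t_{k+1}]$.

For $s>0$, $(\mathcal C^s,\|\cdot\|_s)$ is the Hölder–Zygmund space, which is the usual bounded Hölder space for noninteger $s$. By $\mathcal C^0$ we mean the bounded Borel functions with the supremum norm. Put
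$$d_s(V,V')=\sup_{\|g\|_s\le1}|\mathbb Eg(V)-\mathbb Eg(V')|,$$
so that $d_0$ is the total variation distance. Write $\delta_yF(z)=F(z+y)-F(z)$ and $\delta^2_y=\delta_y+\delta_{-y}$.

**Assumption (H).** Let $0<\beta<\alpha$ and $\theta\ge0$.

* $\sigma\in\mathcal C^\beta$, and $\sigma^{-1}$ is bounded.
* $b\in\mathcal C^\theta$. If $\alpha=1$, then $\theta>0$. If $\alpha<1$, then $b=0$ as in [12], and we set $\theta=\infty$.
* $G$ is bounded, and for some $\mu\in(0,\alpha]$,
$$\int_{|u|\le1}|u|^\alpha\pi(du)+\int_{|u|>1}|u|^\mu\pi(du)<\infty,\qquad |\delta_yG|^\mu+|\delta_y^2G|\le K|y|^\beta .$$

Smoother coefficients are covered by taking $\beta$ close to $\alpha$. With this convention, the hypotheses of [12] imply (H), except when $\alpha<1$ and the moment exponent in [12] exceeds $\alpha$.

### 1.2 Previous results

For Brownian noise and $\beta$-Hölder coefficients, Mikulevičius and Platen [11] proved weak order $\beta/2$ for test functions in $\mathcal C^{2+\beta}$. Mikulevičius and Zhang [12] proved order $\min(1,\beta/\alpha)$ for (1.1), with isotropic $U$ and test functions in $\mathcal C^{\alpha+\beta}$. Konakov and Menozzi [10] obtained order $\beta/2$ for Hölder test functions and order $\beta/2-o(1)$ for densities.

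To my knowledge, these orders have not been improved for a Hölder noise coefficient. Konakov and Menozzi [10, Remark 4] expected their bounds to be the relevant ones for Weierstrass-type coefficients. Fitoussi and Menozzi [5, §1.2] state the belief that the rate is sharp for multiplicative Hölder noise.

More is known when the noise coefficient is constant or smooth and only the drift $b\in\mathcal C^\theta$ is rough.

* For $\alpha=2$, Bencheikh and Jourdain [1] obtained order $1/2$ for bounded drift, and Holland [8] obtained order $(1+\theta)/2-\varepsilon$.
* For additive isotropic noise with $\alpha>1$, Fitoussi and Menozzi [5] obtained order $(\alpha-1+\theta)/\alpha$ for densities.
* In the same setting, Jourdain and Menozzi [9] recently obtained order $\min\{1,(\alpha-1+2\theta)/\alpha\}$ for test functions as regular as the drift.

I know of no matching lower bounds for these weak rates in the time-homogeneous setting.

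### 1.3 New results

For test functions in $\mathcal C^\gamma$, $\gamma\ge0$, define
$$\rho=\min(\beta,\alpha-1+\theta),\qquad \eta=\min(\beta,\theta,\gamma).$$
Then $0<\rho<\alpha$ and $0\le\eta\le\rho$. Set
$$r(h)=\begin{cases}h^{(\rho+\eta)/\alpha},&\rho+\eta<\alpha,\\ h(1+|\log h|),&\rho+\eta=\alpha,\\ h,&\rho+\eta>\alpha.\end{cases}\tag{1.2}$$

**Theorem 1 (upper bound).** *Assume (H), and let $X$ be any weak solution of (1.1). For $0<t\le T$ and $g\in\mathcal C^\gamma$,*
$$|\mathbb Eg(Y_t)-\mathbb Eg(X_t)|\le C\,t^{-\rho/\alpha}\,r(h)\,\|g\|_\gamma,$$
$$\Big|\mathbb E\int_0^T\big(g(Y_{\underline s})-g(X_s)\big)ds\Big|\le C\,r(h)\,\|g\|_\gamma .$$
*If $\rho<1$, the factor $t^{-\rho/\alpha}$ can be omitted. The constant depends only on $T$, the exponents, the laws of $U$ and $Z$, and the bounds in (H).*

**Theorem 2 (lower bound).** *Let $0<\beta<\alpha$ and $\theta>0$, with $\theta=\infty$ if $\alpha<1$. Suppose that $d\ge2$ or $\rho=\beta$. Take $U$ isotropic, $G=0$, $X_0=0$, $T=1$, and the uniform grid with $h=1/n$.*

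*(a) If $\gamma>0$, there are $\sigma,b$ satisfying (H), a function $g\in\mathcal C^\gamma$ and $c>0$, all independent of $n$, such that*
$$|\mathbb Eg(Y_1)-\mathbb Eg(X_1)|\ge c\,r(h)\quad\text{for all large }n.$$
*If $\gamma\ge\min(\beta,\theta)$, then $g$ can be taken to be a sine or a cosine.*

*(b) There are $\sigma,b$ satisfying (H) such that $d_0(Y_1,X_1)\ge c\,h^{\rho/\alpha}$ for all large $n$.*

These theorems have the following consequences.

1. **The classical order doubles.** If $\sigma,b,g\in\mathcal C^\beta$, then $\rho=\eta=\beta$, and the exact order is $\min(1,2\beta/\alpha)$. This is sharp even for $d=1$ and smooth $g$.
2. **Order one needs half as much smoothness.** For elliptic diffusions the order is $\beta$ when $\beta<1$. The error is $O(h|\log h|)$ for bounded Lipschitz data and $O(h)$ for $\mathcal C^{1+\varepsilon}$ data. In [12], order one required $\mathcal C^{2+\varepsilon}$ coefficients and a $\mathcal C^{4+\varepsilon}$ test function.
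3. **The classical order is the exact order in total variation.** The belief quoted above is therefore right for total variation. For time-homogeneous equations it fails for test functions of any positive regularity.
4. **The additive-noise orders of [5, 9] are optimal** for $d\ge2$. For test functions they extend to multiplicative noise with $\beta\ge\alpha-1+\theta$. Letting $\theta\downarrow0$ shows that the order $1/2$ of [1] cannot be raised for $d\ge2$, even for smooth test functions.

Time-homogeneity matters. The papers [10, 11] also allow coefficients that are $\beta/2$-Hölder in time. In that larger class, the left-point rule for $\int b(t)\,dt$ already produces an error of order $h^{\beta/2}$. We do not determine the optimal order when $d=1$ and $\rho<\beta$.

### 1.4 Method

The classical one-step estimate bounds $\mathbb E[g(Y_s)-g(Y_{\underline s})]$ by $h^{\eta/\alpha}\|g\|_\eta$, conditionally on $Y_{\underline s}$. We show that the law of $Y_{\underline s}$ has $\rho$ derivatives, uniformly in $h$, and that averaging over this law improves the bound to $r(h)$. One parametrix, built separately at each frequency, gives both this regularity and the error expansion. No Kolmogorov equation has to be solved.

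Several ingredients have precedents. Freezing coefficients is Levi's method, and Debussche and Fournier [3] used it to obtain Besov regularity of laws. Littlewood–Paley methods for stable SDEs appear in [2]. The use of regularity of the Euler law, and of Gronwall's lemma in a norm dual to that of the coefficients, comes from work on additive noise [1, 6, 9]. Weierstrass functions give lower bounds for strong approximation in [4].

## 2. A general theorem

### 2.1 Notation

The letters $\lambda,\lambda'$ range over $\{1,2,4,\dots\}$, and $\|\cdot\|$ is the supremum norm. Functions may be complex valued. Put
$$|y|_*=|y|\wedge1,\qquad\langle y\rangle=1+\lambda|y|_*,\qquad m_\lambda=1\wedge h\lambda^\alpha,\qquad \omega_t=e^{-ct\lambda^\alpha},$$
where $c>0$ may decrease from line to line. Note that $\langle y+y'\rangle\le\langle y\rangle\langle y'\rangle$. Constants in $\lesssim$ never depend on $\lambda$, on the grid, or on the time and space variables. We use the elementary bounds
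$$\sum_\lambda\lambda^{-\rho-\eta}m_\lambda\asymp r(h),\qquad\sum_\lambda\lambda^a\omega_t\lesssim t^{-a/\alpha}\quad(a>0),\tag{2.1}$$
$$\lambda^\alpha\int_0^t\omega_{t-s}\,s^{-a/\alpha}ds\lesssim t^{-a/\alpha}\quad(0\le a<\alpha).\tag{2.2}$$

For $0\le k\le5$, let $\mathcal A^k_\lambda$ be the space of bounded continuous functions whose Fourier transform is supported within distance $k\lambda/20$ of the annulus $\{\lambda/2\le|\xi|\le2\lambda\}$. For $\lambda=1$, replace the annulus by the ball $\{|\xi|\le2\}$.

Let $g=\sum_\lambda\Delta_\lambda g$ be a Littlewood–Paley decomposition whose multipliers are supported in these annuli. For $s>0$ we use the norm $\|g\|_s=\sup_\lambda\lambda^s\|\Delta_\lambda g\|$. For $0<s<2$ it is equivalent to $\|g\|+\sup_y|y|^{-s}\|\delta_y^2g\|$; see [14]. Every finite signed measure $\nu$ satisfies
$$\sup_{\|g\|_\eta\le1}|\nu(g)|\lesssim\sum_\lambda\lambda^{-\eta}\sup\{|\nu(f)|:f\in\mathcal A_\lambda^0,\ \|f\|\le1\}.\tag{2.3}$$
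This includes $\eta=0$, because total variation can be computed with $g\in C_c^\infty$.

Finally, set
$$N_\lambda(f)=\|f\|+\lambda^{-1}\|\nabla f\|+\lambda^{-2}\|D^2f\|.$$
Bernstein's inequality gives $N_\lambda(f)\lesssim\|f\|$ on $\mathcal A^5_\lambda$.

### 2.2 Statement

Let $(L_z)_{z\in\mathbb R^d}$ be a Borel family of generators of Lévy processes, with semigroups $T^z_t$. These operators preserve each $\mathcal A_\lambda^k$. Differences $\delta_y$ of operators act on the parameter $z$. Let $0<\rho<\alpha$ and $0\le\eta\le\rho$. Assume that for all $\lambda,y,z$ and $t\le T$:

* **(A1)** $\|L_zf\|\le K\lambda^\alpha N_\lambda(f)$ for $f\in C_b^2$.
* **(A2)** $\|\delta^2_yL_zf\|\le K\lambda^{\alpha-\rho}\big[(\lambda|y|_*)^\eta+(\lambda|y|_*)^\rho\big]N_\lambda(f)$ for $f\in C_b^2$.
* **(A3)** $\|T_t^zf\|\le Ke^{-t\lambda^\alpha/K}\|f\|$ for $f\in\mathcal A_\lambda^5$.

Let $X$ solve the martingale problem on $C_b^2$ for $Lf(x)=L_xf(x)$. Let $Y$ have the same initial law and evolve on each grid interval as the Lévy process with generator $L_{Y_{\underline s}}$.

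Fix $p\in(\rho/2,\rho]$ with $p<1$, and put $q=\rho-p$. Thus $0\le q<p$.

**Theorem 3.** *Under (A1)–(A3), with $r$ given by (1.2), for $0<t\le T$,*
$$d_\eta(Y_t,X_t)\lesssim t^{-q/\alpha}r(h),\qquad d_\eta(Y_{\underline t},X_t)\lesssim t^{-\rho/\alpha}r(h).$$
*The constants depend only on $d,T,K,\alpha,\rho,\eta,p$.*

## 3. The parametrix

**Lemma 4.** *Put $\ell=\langle y\rangle/\lambda\le2$. In operator norm on $\mathcal A_\lambda^5$,*
$$\|\delta_yL_z\|\lesssim\lambda^\alpha\ell^p,\qquad\|\delta^2_yL_z\|\lesssim\lambda^\alpha\ell^\rho,\qquad \|T_t^z-1\|\lesssim 1\wedge t\lambda^\alpha,$$
$$\|\delta_yT^z_t\|\lesssim(1\wedge t\lambda^\alpha)\,\omega_t\,\ell^p,\qquad\|\delta_y^2T_t^z\|\lesssim(1\wedge t\lambda^\alpha)\,\ell^\rho.$$

*Proof.* The second bound follows from (A2) and the third from (A1). For the first, iterate the identity
$$\delta_yF(z)=\tfrac12\delta_{2y}F(z)-\tfrac12\delta_y^2F(z+y).$$
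Using (A1), $\ell^\rho\lesssim\ell^p$ and $p<1$, we get
$$\|\delta_yL_z\|\lesssim\sum_{j\ge0}2^{-j}\lambda^\alpha(2^j\ell)^p\lesssim\lambda^\alpha\ell^p.$$
Duhamel's formula gives
$$\delta_yT_t^z=\int_0^tT_s^{z+y}(\delta_yL_z)T^z_{t-s}\,ds,$$
$$\delta^2_yT_t^z=\int_0^t\Big[T_s^z\,\delta_y^2L_z+\sum_\pm(\delta_{\pm y}T_s^z)(\delta_{\pm y}L_z)\Big]T^z_{t-s}\,ds.$$
The last two bounds follow from (A3) and $\ell^{2p}\lesssim\ell^\rho$. ∎

We also need bounds localized near a point. Define
$$\|f\|_{(x)}=\sup_y\langle y\rangle^{-p}|f(x+y)|,\qquad\text{so that}\qquad\|f\|_{(x)}\le\langle x-z\rangle^p\|f\|_{(z)}.\tag{3.1}$$

**Lemma 5.** *For $f\in\mathcal A^4_\lambda$, all $x,z$ and $t\le T$,*
$$\|L_zf\|_{(x)}\lesssim\lambda^\alpha\|f\|_{(x)},\qquad\|(T_t^z-1)f\|_{(x)}\lesssim(1\wedge t\lambda^\alpha)\|f\|_{(x)}.$$

*Proof.* By (3.1) it suffices to bound the values at $x$, for every $x$. Let $\Xi$ be the Lévy process generated by $L_z$ and $\nu_z$ its Lévy measure. Choose a smooth $\kappa:\mathbb R^d\to[0,1]$ equal to $0$ on $|y|\le1/2$ and to $1$ on $|y|\ge1$. Applying (A1) at scale $\lambda'$ to $\kappa(\lambda'\cdot)$ gives
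$$\nu_z(|y|\ge1/\lambda')\lesssim\lambda'^\alpha,\qquad\mathbb P(|\Xi_t|\ge1/\lambda')\lesssim t\lambda'^\alpha.$$
Fix $p'\in(p,\alpha)$. Summing over dyadic shells, we obtain
$$\int_{|y|\ge1/(2\lambda)}\langle y\rangle^{p'}\nu_z(dy)\lesssim\lambda^\alpha,\qquad\mathbb E\langle\Xi_t\rangle^{p'}\lesssim1+t\lambda^\alpha.\tag{3.2}$$

Choose a Schwartz kernel $\psi_\lambda=\lambda^d\psi(\lambda\cdot)\in\mathcal A^5_\lambda$ such that $\psi_\lambda*f=f$ on $\mathcal A_\lambda^4$. (A separate $\psi$ is used for $\lambda=1$.) Then $\|D^jf\|_{(x)}\lesssim\lambda^j\|f\|_{(x)}$ for $j\le2$.

Split $f=f_1+f_2$ with $f_2=\kappa(\lambda(\cdot-x))f$. We have $N_\lambda(f_1)\lesssim\|f\|_{(x)}$ and $L_zf_2(x)=\int f_2(x+y)\nu_z(dy)$. So (A1) and (3.2) prove the first claim.

Next, $T_t^zf=k_t*f$ with $k_t=T_t^z\psi_\lambda$. Applying (A3) to $\psi_\lambda*g$ for arbitrary bounded $g$ gives $\|k_t\|_{L^1}\lesssim\omega_t$. By (3.2), $\int|k_t(y)|\langle y\rangle^{p'}dy\lesssim1+t\lambda^\alpha$. Hölder's inequality yields $\int|k_t(y)|\langle y\rangle^pdy\lesssim1$. Thus $T_t^z$ is uniformly bounded for $\|\cdot\|_{(x)}$. The second claim follows from this and $T_t^z-1=\int_0^tT_s^zL_z\,ds$. ∎

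Fix an even Schwartz function $\varphi$ with integral $1$ and Fourier support in $\{|\xi|\le1/20\}$. Put $\varphi_\lambda=\lambda^d\varphi(\lambda\cdot)$.

**Lemma 6.** *Let $F(z,x)$ be bounded and Borel, with $F(z,\cdot)\in\mathcal A_\lambda^k$ for all $z$, where $k\le 4$. Then*
$$\widetilde F(x)=\int\varphi_\lambda(x-z)F(z,x)\,dz$$
*belongs to $\mathcal A_\lambda^{k+1}$. Suppose also that $|F(z,x)|\le A\langle x-z\rangle^p$ and $|\delta_y^2F(z,x)|\le B\langle y\rangle^\rho$, with differences taken in $z$. Then*
$$\|\widetilde F\|\lesssim A,\qquad\sup_x|F(x,x)-\widetilde F(x)|\lesssim B.$$

*Proof.* For each $z$, the integrand belongs to $\mathcal A^{k+1}_\lambda$ as a function of $x$. Since $\varphi$ is even,
$$\widetilde F(x)-F(x,x)=\tfrac12\int\varphi_\lambda(y)\,(\delta^2_yF)(x,x)\,dy.\tag{3.3}$$
Both bounds follow from $\int|\varphi_\lambda(y)|\langle y\rangle^2dy\lesssim1$. ∎

Let $f\in\mathcal A_\lambda^k$ with $k\le3$ and $\|f\|\le1$. Define the parametrix and its residuals by
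$$v_t(x)=\int\varphi_\lambda(x-z)\,T_t^zf(x)\,dz,\qquad W_t^z=(L_z-\partial_t)v_t,\qquad R_t(x)=W_t^x(x).$$
Then $v_0=f$, the map $t\mapsto v_t$ is $C^1$ with values in $\mathcal A_\lambda^{k+1}$, and $W_t^z\in\mathcal A_\lambda^{k+1}$. By (A1) and (A3),
$$\|v_t\|\lesssim\omega_t,\qquad \|W_t^z\|\lesssim\lambda^\alpha\omega_t.$$

**Lemma 7.** *We have $\|W_t^z\|_{(z)}\lesssim\lambda^{\alpha-p}\omega_t$ and $\|R_t\|_\eta\lesssim\lambda^{\alpha-p+\eta}\omega_t$.*

*Proof.* Fix $z$ and put
$$w_t(x)=v_t(x)-T_t^zf(x)=\int\varphi_\lambda(x-z')(T_t^{z'}-T_t^z)f(x)\,dz'.$$
Lemma 4, together with $\partial_t(T_t^{z'}-T_t^z)=L_{z'}(T_t^{z'}-T_t^z)+(L_{z'}-L_z)T_t^z$, gives
$$\|w_t\|_{(z)}\lesssim\lambda^{-p}\omega_t,\qquad\|\partial_tw_t\|_{(z)}\lesssim\lambda^{\alpha-p}\omega_t.$$
Since $W_t^z=(L_z-\partial_t)w_t$, Lemma 5 gives the first claim. In particular $\|R_t\|\lesssim\lambda^{\alpha-p}\omega_t$. This settles $\eta=0$, and for $\eta>0$ it controls $\Delta_{\lambda'}R_t$ when $\lambda'<8\lambda$.

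Let $\eta>0$ and $\lambda'\ge8\lambda$, and put $R'(x)=\int\varphi_{\lambda'}(x-z)W_t^z(x)\,dz$. Its spectrum lies in $|\xi|\le3\lambda+\lambda'/20<\lambda'/2$, so $\Delta_{\lambda'}R'=0$. Since $\delta_y^2W_t^z=(\delta_y^2L_z)v_t$, identity (3.3) at scale $\lambda'$ and (A2) give
$$\|R_t-R'\|\lesssim\lambda^{\alpha-\rho}(\lambda/\lambda')^\eta\omega_t.$$
Hence $R_t$ is continuous and $\lambda'^\eta\|\Delta_{\lambda'}R_t\|\lesssim\lambda^{\alpha-p+\eta}\omega_t$. ∎

## 4. Proof of Theorem 3

Throughout, $\|f\|\le1$ and $\tau=s-\underline s$. Apply Dynkin's formula to $v_{t-s}(X_s)$ and to $v_{t-s}(Y_s)$. In the second case, condition the integrand $W^{Y_{\underline s}}_{t-s}(Y_s)$ on $Y_{\underline s}$. This gives
$$\mathbb Ef(X_t)=\mathbb Ev_t(X_0)+\int_0^t\mathbb ER_{t-s}(X_s)\,ds,\tag{4.1}$$
$$\mathbb Ef(Y_t)=\mathbb Ev_t(X_0)+\int_0^t\mathbb E\big[R_{t-s}(Y_{\underline s})+Q_s(Y_{\underline s})\big]ds,\tag{4.2}$$
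where $Q_s(x)=\big((T^x_\tau-1)W^x_{t-s}\big)(x)$. By Lemmas 5 and 7,
$$\|R_{t-s}\|\lesssim\lambda^{\alpha-p}\omega_{t-s},\qquad\|Q_s\|\lesssim m_\lambda\lambda^{\alpha-p}\omega_{t-s}.\tag{4.3}$$

**Step 1: initial regularity of the Euler law.** From (4.2), (4.3) and $q<p$,
$$|\mathbb Ef(Y_t)|\lesssim\omega_t+\lambda^{-p}\lesssim t^{-q/\alpha}\lambda^{-q}\qquad(f\in\mathcal A^3_\lambda,\ t>0).\tag{4.4}$$

**Step 2: full regularity.** Let $f\in\mathcal A^1_\lambda$ and $t\ge4h$. We claim that
$$\int_0^t|\mathbb ER_{t-s}(Y_{\underline s})|\,ds\lesssim t^{-q/\alpha}\lambda^{-\rho},\qquad\int_0^t|\mathbb EQ_s(Y_{\underline s})|\,ds\lesssim t^{-q/\alpha}\lambda^{-\rho}m_\lambda.\tag{4.5}$$
For the range $s\le t/2$, use (4.3) and $\lambda^{-p}\omega_{t/2}\lesssim t^{-q/\alpha}\lambda^{-\rho}$.

For $s>t/2$ we have $\underline s\ge t/4$. By Lemmas 4 and 7, the function $F(z,\cdot)=W^z_{t-s}\in\mathcal A^2_\lambda$ satisfies the hypotheses of Lemma 6 with
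$$A\lesssim\lambda^{\alpha-p}\omega_{t-s},\qquad B\lesssim\lambda^{\alpha-\rho}\omega_{t-s}.$$
The function $F(z,\cdot)=(T_\tau^z-1)W_{t-s}^z$ satisfies them with both bounds multiplied by $m_\lambda$. For $A$, this follows from Lemmas 5 and 7. For $B$, it follows from Lemma 4, $\ell^{2p}\lesssim\ell^\rho$, and the product rule
$$\delta_y^2\big[(T-1)W\big]=(\delta_y^2T)W+(T-1)\delta_y^2W+\sum_\pm(\delta_{\pm y}T)(\delta_{\pm y}W).$$
In both cases $\widetilde F\in\mathcal A^3_\lambda$, so (4.4) gives
$$|\mathbb EF(Y_{\underline s},Y_{\underline s})|\lesssim t^{-q/\alpha}\lambda^{-q}A+B.$$
Integrating in $s$ proves (4.5). Returning to (4.2), we obtain
$$|\mathbb Ef(Y_t)|\lesssim t^{-\rho/\alpha}\lambda^{-\rho}\qquad(f\in\mathcal A_\lambda^1,\ t\ge4h).\tag{4.6}$$

**Step 3: the improved one-step estimate.** Let $f\in\mathcal A_\lambda^0$ and $F(z,\cdot)=(T_\tau^z-1)f$. Then
$$\mathbb E[f(Y_s)-f(Y_{\underline s})]=\mathbb EF(Y_{\underline s},Y_{\underline s}).$$
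By Lemma 4, Lemma 6 applies with $A\lesssim m_\lambda$ and $B\lesssim m_\lambda\lambda^{-\rho}$. If $s\ge5h$, then $\underline s\ge\max(4h,4s/5)$, and (4.6) gives
$$|\mathbb E[f(Y_s)-f(Y_{\underline s})]|\lesssim s^{-\rho/\alpha}\lambda^{-\rho}m_\lambda.\tag{4.7}$$
By (2.3) and (2.1),
$$d_\eta(Y_s,Y_{\underline s})\lesssim s^{-\rho/\alpha}r(h).\tag{4.8}$$

This also holds for $0<s<5h$. Indeed, we always have $d_\eta(Y_s,Y_{\underline s})\lesssim h^{\eta/\alpha}$: this is trivial for $\eta=0$, and otherwise follows from $\sum_\lambda\lambda^{-\eta}m_\lambda\lesssim h^{\eta/\alpha}$. For $s<5h$, we have $h^{\eta/\alpha}\lesssim s^{-\rho/\alpha}r(h)$.

**Step 4: conclusion.** Put $D(t)=d_\eta(Y_t,X_t)$. This function is bounded and lower semicontinuous. Subtract (4.1) from (4.2), and use Lemma 7 and (4.8). For $f\in\mathcal A_\lambda^0$,
$$\begin{aligned}|\mathbb E[f(Y_t)-f(X_t)]|\lesssim{}&\int_0^t|\mathbb EQ_s(Y_{\underline s})|\,ds\\&+\lambda^{\alpha-p+\eta}\int_0^t\omega_{t-s}\big[D(s)+s^{-\rho/\alpha}r(h)\big]ds.\end{aligned}\tag{4.9}$$
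Take the supremum over $f$, multiply by $\lambda^{-\eta}$, and sum over $\lambda$.

If $t\ge4h$, the first term contributes $O(t^{-q/\alpha}r(h))$ by (4.5). If $t<4h$, use (4.3) instead and split the sum at $\lambda=h^{-1/\alpha}$:
$$\sum_\lambda\lambda^{-p-\eta}m_\lambda\lesssim h^{-q/\alpha}r(h)+h^{(p+\eta)/\alpha}\lesssim t^{-q/\alpha}r(h).$$
For the second term, use (2.1) and $\int_0^t(t-s)^{p/\alpha-1}s^{-\rho/\alpha}ds=Ct^{-q/\alpha}$. By (2.3),
$$D(t)\lesssim t^{-q/\alpha}r(h)+\int_0^t(t-s)^{p/\alpha-1}D(s)\,ds.$$

We use the singular Gronwall lemma [7, Lemma 7.1.1] in the following form. If $D\ge0$ is bounded and measurable on $(0,T]$, and
$$D(t)\le At^{-a}+C\int_0^t(t-s)^{a'-1}D(s)\,ds$$
with $0\le a<1$ and $a'>0$, then $D(t)\le C'At^{-a}$, where $C'$ depends only on $a,a',C,T$. This proves the first assertion of Theorem 3. The second follows from (4.8). ∎

We record two consequences for Section 6. First, (4.9), (4.5), (4.7) and (2.2) give, for $f\in\mathcal A^0_\lambda$ with $\|f\|\le1$ and $s\ge5h$,
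$$|\mathbb E[f(Y_{\underline s})-f(X_s)]|\lesssim s^{-\rho/\alpha}\big(\lambda^{-\rho}m_\lambda+\lambda^{\eta-p}r(h)\big).\tag{4.10}$$
Second, if $\eta>0$ and $0<t\le t+u\le T$, then
$$d_\eta(X_{t+u},X_t)\lesssim u\,t^{\eta/\alpha-1}.\tag{4.11}$$
To see this, subtract (4.1) for $X$ from (4.1) for $X_{u+\cdot}$. The initial terms differ by $O(u\lambda^\alpha\omega_t)$. Summing as in Step 4, the left side $D_u(t)$ of (4.11) satisfies
$$D_u(t)\lesssim ut^{\eta/\alpha-1}+\int_0^t(t-s)^{p/\alpha-1}D_u(s)\,ds,$$
and the Gronwall lemma applies.

## 5. Proof of Theorem 1

Let $L_z$ be the generator of $b(z)t+\sigma(z)U_t+G(z)Z_t$. It suffices to verify (A1)–(A3). Indeed $\mathcal C^\gamma\subset\mathcal C^\eta$, the function $t^{-\rho/\alpha}$ is integrable, and we may take $p=\rho$ when $\rho<1$.

For $0<a\le1$, let $\mathrm{Lip}_a$ denote the bounded $a$-Hölder functions. For $1<a\le2$, let it denote the bounded functions with gradient in $\mathrm{Lip}_{a-1}$. If $V$ takes values in the domain of $\Psi$, which we assume convex when $a>1$, then
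$$|\delta_y^2(\Psi\circ V)|\lesssim\|\Psi\|_{\mathrm{Lip}_a}\big(|\delta_y^2V|+|\delta_yV|^a+|\delta_{-y}V|^a\big).\tag{5.1}$$
This is immediate for $a\le1$ and follows from Taylor's formula for $a>1$.

Fix $x$ and $f$ with $N_\lambda(f)=1$, so that $\|f\|_{\mathrm{Lip}_a}\lesssim\lambda^a$. We check (A1) and (A2) for each part of $L_z$. Matrices $A$ range over a fixed ball.

**The stable part.** Let $\Psi(A)$ be the generator of $AU$ applied to $f$ at $x$.

If $\alpha=2$, then $\Psi$ is a quadratic polynomial with coefficients $O(\lambda^2)$. If $1<\alpha<2$, then
$$\Psi(A)=\int[f(x+Au)-f(x)-\nabla f(x)\cdot Au]\,\nu(du),$$
where $\nu$ is the homogeneous Lévy measure of $U$. The integrand and its gradient in $A$ are $O(\lambda^2|u|^2\wedge\lambda|u|)$, whose integral is $O(\lambda^\alpha)$. Moreover,
$$|\nabla\Psi(A)-\nabla\Psi(A')|\lesssim\int\lambda|u|\,\big(1\wedge\lambda|u||A-A'|\big)\,\nu(du)\lesssim\lambda^\alpha|A-A'|^{\alpha-1}.$$
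Thus $\|\Psi\|_{\mathrm{Lip}_\alpha}\lesssim\lambda^\alpha$ for all $\alpha>1$. Since $\beta/\alpha<\min(1,\beta)$, we also have $|\delta^2_y\sigma|+|\delta_y\sigma|^\alpha\lesssim|y|_*^\beta$.

If $\alpha\le1$, a change of variables gives, for invertible $A$,
$$\Psi(A)=c\int\frac{f(x+u)+f(x-u)-2f(x)}{|\det A|\,|A^{-1}u|^{d+\alpha}}\,du.$$
Hence $\|\Psi\|_{\mathrm{Lip}_1}\lesssim\lambda^\alpha$ on compact sets of invertible matrices. Here $\beta<1$, so $|\delta_y\sigma|\lesssim|y|_*^\beta$.

In every case, (5.1) bounds the second difference in $z$ by $C\lambda^\alpha|y|_*^\beta\le C\lambda^{\alpha-\rho}(\lambda|y|_*)^\rho$.

**The part driven by $Z$.** For $|u|\le1$, the integrand
$$A\mapsto f(x+Au)-f(x)-\mathbf 1_{\alpha>1}\nabla f(x)\cdot Au$$
has $\mathrm{Lip}_\alpha$ norm $O(\lambda^\alpha|u|^\alpha)$. For $|u|>1$, the integrand $A\mapsto f(x+Au)-f(x)$ has $\mathrm{Lip}_\mu$ norm $O(\lambda^\mu|u|^\mu)$. The integral against $\pi$ therefore has $\mathrm{Lip}_\mu$ norm $O(\lambda^\alpha)$. By (5.1) and (H), its second difference in $z$ is again $O(\lambda^\alpha|y|_*^\beta)$.

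**The drift.** It is present only for $\alpha\ge1$, so (A1) is clear. Put $\theta_0=\min(\theta,\rho)$. Then $\eta\le\theta_0\le\rho$ and $1-\theta_0\le\alpha-\rho$. Condition (A2) follows from
$$|\delta_y^2b(z)\cdot\nabla f(x)|\lesssim\lambda|y|_*^{\theta_0}\le\lambda^{\alpha-\rho}(\lambda|y|_*)^{\theta_0}.$$

**Condition (A3).** The case $\lambda=1$ is trivial on $[0,T]$. Let $\lambda\ge2$. Choose a Schwartz function $k$ with integral zero and $\hat k=1$ near $\{1/4\le|\xi|\le9/4\}$. Every $f\in\mathcal A_\lambda^5$ satisfies
$$f(x)=\int k(y)[f(x-y/\lambda)-f(x)]\,dy.$$
Let $\mathfrak p$ be the density of $U_1$. Conditioning on $Z_t$ and using self-similarity, we get
$$\|T_t^zf\|\le\|f\|\int|k(y)|\,\Big\|\mathfrak p\Big(\cdot+\frac{\sigma(z)^{-1}y}{\lambda t^{1/\alpha}}\Big)-\mathfrak p\Big\|_{L^1}dy.$$
Translations are continuous in $L^1$. So the integral is at most $1/2$, uniformly in $z$, once $t\lambda^\alpha$ exceeds a fixed constant. The semigroup property gives (A3). ∎

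## 6. Proof of Theorem 2

### 6.1 The examples

By rescaling $\sigma$, we may assume $\mathbb Ee^{i\xi\cdot U_t}=e^{-t|\xi|^\alpha}$. For a large power of two $M\ge4$, let
$$\mathsf C_s(x)=\sum_{\lambda\ge M}\lambda^{-s}\cos(\lambda x_1),\qquad\mathsf S_s(x)=\sum_{\lambda\ge M}\lambda^{-s}\sin(\lambda x_1).$$
For $s>0$ these functions have $\mathcal C^s$ norm $O(1)$ and supremum norm $O(M^{-s})$. Take $\sigma=(1+w)^{1/\alpha}I$, with $w,b,g$ as in the table.

| Row | Case | $w$ | $b$ | $g$ |
|---|---|---|---|---|
| 1 | $\rho=\beta,\ \eta=\gamma$ | $\mathsf C_\beta$ | $0$ | $\mathsf C_\gamma$ |
| 2 | $\rho=\beta=\eta$ | $\mathsf C_\beta$ | $0$ | $\cos x_1$ |
| 3 | $\rho=\beta,\ \eta=\theta<\beta$ | $\mathsf C_\beta$ | $\mathsf C_\theta e_1$ | $\sin x_1$ |
| 4 | $\rho<\beta,\ \eta=\gamma$ | $0$ | $\mathsf S_\theta e_1$ | $\mathsf C_\gamma$ |
| 5 | $\rho<\beta,\ \eta=\theta$ | $0$ | $\mathsf S_\theta e_1+\mathsf C_\theta e_2$ | $\sin x_2$ |

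The rows cover all cases, because $\rho<\beta$ implies $\rho=\alpha-1+\theta$ and $\theta<\beta$. When $\rho+\eta>\alpha$, and for part (b), we will use a different $g$.

The coefficients are bounded and continuous, so a weak solution exists [13]. Assumption (H) holds uniformly in large $M$. Hence all constants in Sections 3–5, and all constants $c,C$ below, are independent of $M$. We write $\varepsilon$ for positive quantities that depend only on $M$ and the fixed parameters and tend to $0$ as $M\to\infty$.

Heuristically, in row 2 the exact process averages fast oscillations of $1+w$ by their harmonic mean. Below the scale $h^{1/\alpha}$, the scheme averages them by their arithmetic mean. The two means differ by the square of the amplitude, which is $h^{2\beta/\alpha}$.

### 6.2 The error on one Fourier mode

Write $\mathcal E_t(f)=\mathbb Ef(Y_t)-\mathbb Ef(X_t)$ and $u_\xi(x)=e^{i\xi\cdot x}$. In the next lemma, $\eta$ may be any number in $(0,\min(\beta,\theta)]$, with $r$ defined by (1.2).

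**Lemma 8.** *Let $M$ be large and $\xi=\lambda e_1+\zeta$, where $\lambda\ge M$ and $|\zeta|\le1$. At every grid time $t\ge10h$,*
$$\operatorname{Re}\mathcal E_t(u_\xi)\ge\big(c\,\mathbf 1_{t\ge1/2}-\varepsilon t^{-\rho/\alpha}\big)\lambda^{-\rho}m_\lambda-Ct^{-\rho/\alpha}\lambda^{\eta-p}r(h).$$

*Proof.* Put $a=|\xi|^\alpha\asymp\lambda^\alpha$ and $\chi=aw-i\,b\cdot\xi$, so that $L_zu_\xi=-(a+\chi(z))u_\xi$. With $\tau=s-\underline s$, Dynkin's formula gives
$$\begin{aligned}\mathbb Eu_\xi(X_t)&=e^{-ta}-\int_0^te^{-(t-s)a}\,\mathbb E(\chi u_\xi)(X_s)\,ds,\\ \mathbb Eu_\xi(Y_t)&=e^{-ta}-\int_0^te^{-(t-s)a}\,\mathbb E\big(\chi e^{-\tau(a+\chi)}u_\xi\big)(Y_{\underline s})\,ds.\end{aligned}\tag{6.1}$$
These two identities hold for every $\xi\in\mathbb R^d$. Subtracting them,
$$\mathcal E_t(u_\xi)=\int_0^te^{-(t-s)a}(J_1+J_2-J_3)\,ds,\tag{6.2}$$
where, with $H(z)=ze^{-\tau a}(1-e^{-\tau z})$ for $z\in\mathbb C$,
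$$J_1=(1-e^{-\tau a})\,\mathbb E(\chi u_\xi)(Y_{\underline s}),\qquad J_2=\mathbb E\big(H(\chi)u_\xi\big)(Y_{\underline s}),$$
$$J_3=\mathbb E\big[(\chi u_\xi)(Y_{\underline s})-(\chi u_\xi)(X_s)\big].$$

The function $\chi$ is a Fourier series in $x_1$ with frequencies $\pm\lambda'$, $\lambda'\ge M$, and coefficients $O(\lambda^\alpha\lambda'^{-\beta}+\lambda\lambda'^{-\theta})$. Write $\chi=\chi^\flat+\chi^\sharp$, where $\chi^\flat$ contains the terms with $\lambda'\le\lambda/4$. The coefficients of $\chi^\sharp$ are $O(\lambda^{\alpha-\rho}(\lambda/\lambda')^\eta)$. Hence
$$\|\chi\|+\|\chi^\flat\|\le\varepsilon\lambda^\alpha,\qquad\chi^\flat u_\xi\in\mathcal A^0_\lambda,\qquad\|\chi^\sharp u_\xi\|_\eta\lesssim\lambda^{\alpha-\rho+\eta}.\tag{6.3}$$

*The first five steps.* Each $J_i$ is bounded by $\varepsilon\lambda^\alpha$. Since $t\ge10h$, the range $s<5h$ contributes at most
$$\varepsilon m_\lambda e^{-ta/2}\lesssim\varepsilon m_\lambda\lambda^{-\rho}t^{-\rho/\alpha}$$
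to (6.2). From now on, $s\ge5h$.

*The term $J_3$.* Apply (4.10) to $\chi^\flat u_\xi$ and Theorem 3 to $\chi^\sharp u_\xi$. By (6.3),
$$|J_3|\le s^{-\rho/\alpha}\lambda^\alpha\big(\varepsilon\lambda^{-\rho}m_\lambda+C\lambda^{\eta-p}r(h)\big).$$

*The term $J_2$.* On the disc $|z|\le\|\chi\|\le a/2$, we have $|H'|\le\varepsilon m_\lambda$ and $|H''|\lesssim m_\lambda\lambda^{-\alpha}$. Lemma 4 applied to $u_\xi$, together with (6.3), gives
$$|\delta_y\chi|\lesssim\lambda^\alpha\min(\varepsilon,\ell^p),\qquad|\delta_y^2\chi|\lesssim\lambda^\alpha\ell^\rho.$$
Since $2p>\rho$, we have $\min(\varepsilon,\ell^p)^2\le\varepsilon^{2-\rho/p}\ell^\rho$. Taylor's formula then gives
$$\|H(\chi)\|\le\varepsilon m_\lambda\lambda^\alpha,\qquad|\delta_y^2H(\chi)|\le\varepsilon m_\lambda\lambda^{\alpha-\rho}\langle y\rangle^\rho.$$
Apply Lemma 6 to $F(z,x)=H(\chi(z))u_\xi(x)$, and then (4.6). We obtain
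$$|J_2|\le\varepsilon m_\lambda\lambda^{\alpha-\rho}s^{-\rho/\alpha}.$$

*The term $J_1$.* By (4.6) and (6.3), $|\mathbb E(\chi^\flat u_\xi)(Y_{\underline s})|\le\varepsilon\lambda^{\alpha-\rho}s^{-\rho/\alpha}$.

Let $A_\xi$ be the coefficient of $e^{-i\lambda x_1}$ in $\chi$. Then $|A_\xi|\lesssim\lambda^{\alpha-\rho}$. The function $\chi^\sharp u_\xi-A_\xi u_\zeta$ is a sum of Fourier modes with frequencies of modulus at least $M-1$, and its coefficients have absolute sum $O(\lambda^{\alpha-\rho})$. By (4.6), each of these modes has expectation $O(M^{-\rho}s^{-\rho/\alpha})$ at $Y_{\underline s}$.

Also, (6.1) with $\zeta$ in place of $\xi$ gives $|\mathbb Eu_\zeta(Y_{\underline s})-e^{-\underline s|\zeta|^\alpha}|\le\varepsilon$. Therefore
$$\big|J_1-A_\xi(1-e^{-\tau a})e^{-\underline s|\zeta|^\alpha}\big|\le\varepsilon m_\lambda\lambda^{\alpha-\rho}s^{-\rho/\alpha}.$$

*The main term.* Insert these bounds in (6.2) and use (2.2):
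$$|\mathcal E_t(u_\xi)-A_\xi I_t|\le t^{-\rho/\alpha}\big(\varepsilon\lambda^{-\rho}m_\lambda+C\lambda^{\eta-p}r(h)\big),$$
where
$$I_t=\int_{5h}^te^{-(t-s)a}(1-e^{-\tau a})e^{-\underline s|\zeta|^\alpha}ds\ge0.$$
In rows 1–3, $\operatorname{Re}A_\xi=a\lambda^{-\beta}/2$. In rows 4–5, $\operatorname{Re}A_\xi=\xi_1\lambda^{-\theta}/2$. In all rows, therefore, $\operatorname{Re}A_\xi\ge c\lambda^{\alpha-\rho}$.

Finally, bound $e^{-\underline s|\zeta|^\alpha}$ below by $e^{-1}$, integrate over each grid interval, and sum the geometric series:
$$I_t\ge\frac{1-e^{-(t-5h)a}}{e\,a}\Big(1-\frac{ha}{e^{ha}-1}\Big).$$
For $t\ge1/2$ this is at least $c\lambda^{-\alpha}m_\lambda$. ∎

### 6.3 Part (a) when $\rho+\eta\le\alpha$

Here $h=o(r(h))$. For fixed $M$, the terms with $\lambda<M$ in the first sum of (2.1) total $O(h)$. Thus, for $h\le h_0(M)$,
$$\sum_{\lambda\ge M}\lambda^{-\rho-\eta}m_\lambda\asymp r(h),$$
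with constants independent of $M$. For $|\zeta|\le1$, let
$$f_\zeta(x)=\mathsf C_\eta(x)\cos(\zeta\cdot x)=\frac12\sum_{\lambda\ge M}\sum_\pm\lambda^{-\eta}\operatorname{Re}u_{\lambda e_1\pm\zeta}(x).$$
Sum Lemma 8 over $\lambda$, using $\sum_{\lambda\ge M}\lambda^{-p}\le\varepsilon$. At grid times $t\ge10h$,
$$\mathcal E_t(f_\zeta)\ge\big(c\,\mathbf 1_{t\ge1/2}-\varepsilon t^{-\rho/\alpha}\big)r(h).\tag{6.4}$$
In rows 1 and 4, $g=f_0$. Taking $t=1$ and $M$ large proves the claim.

In the other rows, put $\Gamma=(L+1)g$. Then

* $\Gamma=-f_{e_1}$ in row 2;
* $\Gamma=f_{e_1}-\mathsf C_\beta\sin x_1$ in row 3;
* $\Gamma=f_{e_2}$ in row 5.

Use (6.1) with $\xi=e_1$ or $e_2$. Now $a=1$, $(L+1)u_\xi=-\chi u_\xi$, and $e^{-\tau(1+\chi)}=1+O(h)$. Taking real or imaginary parts gives
$$\mathcal E_1(g)=\int_0^1e^{s-1}\,\mathbb E\big[\Gamma(Y_{\underline s})-\Gamma(X_s)\big]ds+O(h).$$
The range $s<10h$ contributes $O(h)$. Since $\|\Gamma\|_\eta\lesssim1$ and $\eta>0$, (4.11) shows that replacing $X_s$ by $X_{\underline s}$ also costs $O(h)$. Hence
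$$\mathcal E_1(g)=\int_{10h}^1e^{s-1}\,\mathcal E_{\underline s}(\Gamma)\,ds+O(h).$$

In row 3, $\|\mathsf C_\beta\sin x_1\|_\eta\lesssim M^{\theta-\beta}$. By Theorem 3, this part of $\Gamma$ contributes at most $\varepsilon r(h)$. Since $t^{-\rho/\alpha}$ is integrable, (6.4) gives in all three rows
$$|\mathcal E_1(g)|\ge(c-\varepsilon)\,r(h)-Ch.$$
Fix $M$ so that $\varepsilon<c/2$, and then take $h$ small.

### 6.4 Part (a) when $\rho+\eta>\alpha$

Use the coefficients of row 1 if $\rho=\beta$, and those of row 4 otherwise. Take $g=\cos(Mx_1)$. Decrease $\eta$ if necessary so that $\alpha<\rho+\eta<\alpha+p$; this leaves $r(h)=h$. For small $h$, Lemma 8 with $\lambda=M$ and $\zeta=0$ gives
$$\mathcal E_1(g)\ge\big((c-\varepsilon)M^{\alpha-\rho}-CM^{\eta-p}\big)h.$$
Since $\eta-p<\alpha-\rho$, the coefficient of $h$ is positive for large $M$.

### 6.5 Part (b)

Use the same coefficients as in Section 6.4. Choose $0<\eta\le\min(\beta,\theta)$ with $\rho+\eta<\alpha$, and fix $M$ large. For small $h$, choose a dyadic $\lambda\ge M$ with $\lambda\asymp h^{-1/\alpha}$. Then $m_\lambda\asymp1$ and $r(h)\asymp\lambda^{-\rho-\eta}$. By Lemma 8,
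$$d_0(Y_1,X_1)\ge\mathcal E_1(\cos\lambda x_1)\ge(c-\varepsilon-C\lambda^{-p})\lambda^{-\rho}\ge c'h^{\rho/\alpha}.$$
This completes the proof of Theorem 2. ∎

## References

1. O. Bencheikh, B. Jourdain, *Convergence in total variation of the Euler–Maruyama scheme applied to diffusion processes with measurable drift coefficient and additive noise*, arXiv:2005.09354.
2. Z.-Q. Chen, X. Zhang, G. Zhao, *Supercritical SDEs driven by multiplicative stable-like Lévy processes*, Trans. Amer. Math. Soc. 374 (2021).
3. A. Debussche, N. Fournier, *Existence of densities for stable-like driven SDE's with Hölder continuous coefficients*, J. Funct. Anal. 264 (2013).
4. S. Ellinger, T. Müller-Gronbach, L. Yaroslavtseva, *Sharp lower error bounds for strong approximation of SDEs with a drift coefficient of Hölder or Sobolev regularity using a Weierstraß scale*, arXiv:2504.20728.
5. M. Fitoussi, S. Menozzi, *Weak error on the densities for the Euler scheme of stable additive SDEs with Hölder drift*, arXiv:2410.10250.
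6. Z. Hao, K. Lê, C. Ling, *Weak approximation of kinetic SDEs: closing the criticality gap*, arXiv:2602.18411.
7. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.
8. T. Holland, *A note on the weak rate of convergence for the Euler–Maruyama scheme with Hölder drift*, arXiv:2206.12830.
9. B. Jourdain, S. Menozzi, *Weak error for SDEs with additive stable noise and singular drift: choose the test function in the same space as the drift!*, arXiv:2604.20323.
10. V. Konakov, S. Menozzi, *Weak error for the Euler scheme approximation of diffusions with non-smooth coefficients*, arXiv:1604.00771.
11. R. Mikulevičius, E. Platen, *Rate of convergence of the Euler approximation for diffusion processes*, Math. Nachr. 151 (1991).
12. R. Mikulevičius, C. Zhang, *On the rate of convergence of weak Euler approximation for nondegenerate SDEs driven by Lévy processes*, Stochastic Process. Appl. 121 (2011); arXiv:1103.2831.
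13. D. W. Stroock, *Diffusion processes associated with Lévy generators*, Z. Wahrsch. Verw. Gebiete 32 (1975).
14. H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.
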